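\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\re}{{\rm e}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cO}{{\cal O}}
\newcommand{\ka}{\kappa}
\newcommand{\one}{{\bf 1}}
\newcommand{\Res}{\mathop{\rm Res}}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\newcommand{\Proof}{\noindent{\bf Proof}: }
\newcommand{\QED}{\par\noindent{\bf QED}\medskip}

\begin{document}

\begin{center}
{\Large\bf The elliptic sine-Gordon equation in a semi-strip:\\[1mm]
explicit solution of the linearizable Dirichlet problem}

\vspace{3mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
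We solve the elliptic sine-Gordon equation in a semistrip of width $L$, with the value zero on the two infinite sides and a constant value $d$ on the finite side. Fokas, Lenells and Pelloni reduced this problem to a Riemann-Hilbert problem containing a spectral function $h$, which they left undetermined. We first show that every bounded solution vanishing on the infinite sides is recovered from a uniquely solvable Riemann-Hilbert problem with poles and no jumps. We then compute $h$ and all the residues. For every $L>0$ and every real $d$ there is exactly one bounded solution, and it equals four times the argument of an explicit Fredholm determinant. It is an elementary function when $d$ is a multiple of $2\pi$.
\end{abstract}

\section{Introduction}

The unified transform, proposed by Fokas in \cite{fok} and surveyed in \cite{book}, adapts inverse scattering to problems with boundaries. Three of its applications lead up to the present work:

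(a) evolution equations on the half line with {\em linearizable} boundary conditions, for which the unknown boundary values can be removed algebraically \cite{cmp,FoksG};

(b) the {\em modified Helmholtz} equation in a semistrip \cite{AF};

(c) the {\em elliptic sine-Gordon} equation in a quarter plane, a half plane and a semistrip \cite{PelGal,PP,FP,FLP,FPdn}.

Our purpose is to complete the solution of the linearizable semistrip problem in (c). The equation is
\begin{equation}\label{esg}
q_{xx}+q_{yy}=\sin q,\qquad (x,y)\in\cS=\{x>0,\ 0<y<L\}.
\end{equation}
As in \cite{FP}, the open sides $y=L$, $x=0$ and $y=0$ are numbered (1), (2) and (3). The boundary conditions are
\begin{equation}\label{lbc}
q(x,0)=q(x,L)=0,\quad x>0;\qquad q(0,y)=d,\quad 0<y<L,
\end{equation}
with $d\in\R$. By a {\em bounded solution} we mean a bounded real $C^2$ solution of (\ref{esg}) which takes these values continuously on the three open sides.

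Theorem 5.1 of Fokas and Pelloni \cite{FP}, restated in the review \cite{LF}, assumes that a solution exists and expresses it through a Riemann-Hilbert (RH) problem built from two functions $G$ and $h$. There are two obstacles to this result. Its derivation requires integrable Neumann values, whereas $q_y(x,0)\sim 2d/(\pi x)$ at the corner. Also, its jump matrices depend on $d$ only through $\tan(d/2)$. They are trivial for $d=2\pi$, so the theorem cannot hold for all $d$. In the published version \cite{FLP}, Fokas, Lenells and Pelloni regularize the corners and obtain an RH problem which involves $L$, $d$ and residues depending on $h$. They leave the determination of $h$ open. We know of no later solution.

To describe our results, put
\begin{equation}\label{kn}
k_\nu=\frac{\pi\nu}{L},\qquad \ka_\nu=\sqrt{1+k_\nu^2},\qquad p_\nu=\ka_\nu+k_\nu,\qquad E_n=\re^{-\ka_nx+ik_ny},
\end{equation}
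and let $\cO=\{1,3,5,\dots\}$. In section 2 we prove that any bounded solution of (\ref{esg}) vanishing on sides (1) and (3) has the form
\begin{equation}\label{tau}
q=4\arg\tau,\qquad
\tau=\sum_{\substack{J\subset\Z\\ J\ {\rm finite}}}\ \prod_{n\in J}c_nE_n\prod_{\substack{j,n\in J\\ j<n}}\left(\frac{p_j-p_n}{p_j+p_n}\right)^2,
\end{equation}
with real constants $c_n=-c_{-n}$. This needs no small norm condition and no assumption on zeros of spectral functions. The main result is theorem \ref{main}: {\em for every $L>0$ and $d\in\R$, problem (\ref{esg})-(\ref{lbc}) has exactly one bounded solution, and its constants $c_n$ are explicit}. They vanish for even $n$, and for $d\notin\pi\Z$ they are
\begin{equation}\label{cnh}
c_n=\frac{\tan(d/2)}{\pi n\,h(\ka_n)},\qquad n\in\cO,
\end{equation}
where
\begin{equation}\label{hprod}
h(\ka)=\prod_{j\in\cO}\frac{\big(1+\ka/\zeta(j-\frac d\pi)\big)\big(1+\ka/\zeta(j+\frac d\pi)\big)}{(1+\ka/\ka_j)^2}.
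\end{equation}
Here $\zeta(\nu)$ is the continuous solution, with $\zeta(0)=0$, of
$$
\frac{\zeta}{\sqrt{\zeta^2-1}}\tan\frac{L\sqrt{\zeta^2-1}}{2}=\tan\frac{\pi\nu}2 .
$$
Formula (\ref{cn}) below also covers $d\in\pi\Z$. Section 3 derives these expressions for $0<d<\pi$. For larger $d$ the analysis at the corners breaks down, and section 4 uses the explicit value of $c_1$ to continue the solution in $d$.

The use of the symmetry of the Lax pair on side (2), the function $G$ and the relation $h(\ka)h(-\ka)=1-G^2$ come from \cite{FP}. The need to regularize at the corners was recognized in \cite{FLP}. The series (\ref{tau}) is an infinite form of Hirota's multisoliton formula \cite{Hir}, and related determinants for the sinh-Gordon equation appear in \cite{TW,Lis,LZ}. The case $d=2\pi$ is a vortex chain of the kind found in \cite{Hud}; see also \cite{BK}. The last step of our uniqueness proof is a version of Serrin's sweeping principle \cite{Sat}.

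\section{Spectral analysis of a given bounded solution}

In this section $q$ is any bounded real solution of (\ref{esg}) which vanishes continuously on sides (1) and (3). Nothing is assumed on side (2). By odd reflection, $q$ extends to a smooth solution in the half plane $x>0$, odd and $2L$-periodic in $y$.

\begin{lem}\label{decay}
The function $q$ and each of its derivatives are $O(\re^{-x/2})$ as $x\to\infty$, uniformly in $y$.
\end{lem}

\Proof We use Modica's theorem \cite{Mod}: if $F\geq0$ is $C^2$ and $u$ is a bounded $C^3$ solution of $\Delta u=F'(u)$ in $\R^n$, then $|\nabla u|^2\leq 2F(u)$. By interior estimates, any sequence of translates $q(x+x_j,y)$ with $x_j\to\infty$ has a subsequence converging locally to a bounded entire solution $u$ with $u(x,0)=0$. Taking $F=1-\cos u$ gives $|\nabla u|\leq|u|$, so $u=0$. Hence $q\to0$ uniformly. For large $x$ we then have $\Delta q=aq$ with $a\geq\frac14$, and comparison with multiples of $\re^{-x/2}$ bounds $q$. Interior estimates bound the derivatives.
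\QED

For $p\in\C\setminus\{0\}$ let
$$
\ka=\frac12\Big(p+\frac1p\Big),\qquad s=\frac12\Big(p-\frac1p\Big),\qquad \Theta=\frac{\ka x-isy}{2},\qquad w=\re^{iq/2}.
$$
A direct computation shows that (\ref{esg}) is the compatibility condition of
\begin{equation}\label{lax}
\psi_x=U\psi,\qquad\psi_y=V\psi,
\end{equation}
where
$$
U=\frac14\begin{pmatrix}q_y&-pw-\frac1{pw}\\[1mm] -\frac pw-\frac wp&-q_y\end{pmatrix},\qquad
V=\frac14\begin{pmatrix}-q_x&i\big(pw-\frac1{pw}\big)\\[1mm] i\big(\frac pw-\frac wp\big)&q_x\end{pmatrix}.
$$
The parameter $\lambda$ of \cite{FP} is $i/p$. We write $\sigma_1,\sigma_3$ for the Pauli matrices and $\one=(1,1)^T$. For $q=0$ the matrices reduce to $U_0=-\frac\ka2\sigma_1$ and $V_0=\frac{is}2\sigma_1$. Both $U$ and $V$ have the symmetries
\begin{equation}\label{sym}
U(-p)=\sigma_3U(p)\sigma_3,\qquad U(1/\bar p)=\overline{U(p)}.
\end{equation}

\subsection{The analytic eigenfunction}

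\begin{prop}\label{jost}
For $\Re p\geq0$, $p\neq0$, there is a unique solution $\psi=m\,\re^{-\Theta}$ of (\ref{lax}) with $m\to\one$ as $x\to\infty$. The vector $m=(m_1,m_2)^T$ is $2L$-periodic in $y$, continuous in $p$ and analytic for $\Re p>0$. It satisfies $m(1/\bar p)=\overline{m(p)}$ and
\begin{align}
&m(p)=\re^{iq\sigma_3/4}\one+O(1/p),&& p\to\infty,\quad\Re p\geq0,\label{asy}\\
&m_1(p)m_2(-p)+m_2(p)m_1(-p)=2,&& \Re p=0.\label{wr}
\end{align}
\end{prop}

\Proof For fixed $y$, the $x$ equation and the normalization amount to
\begin{equation}\label{volt}
m(x)=\one-\int_x^\infty \re^{\ka(x-\xi)(I-\sigma_1)/2}(U-U_0)\,m(\xi)\,d\xi .
\end{equation}
The exponential is bounded because $\Re\ka\geq0$, and $U-U_0$ is integrable by lemma \ref{decay}. Iteration gives existence, uniqueness and the stated dependence on $p$. If we transport this solution in $y$ by the second equation of (\ref{lax}), the normalization is preserved, because $V\to V_0$. Thus $\psi$ solves both equations. Periodicity and the conjugation symmetry follow from uniqueness.

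For large $p$, set
$$
P=\re^{iq\sigma_3/4}\Big(I+\frac{q_y-iq_x}{2p}\,\sigma_1\sigma_3\Big).
$$
Since $[\sigma_1,\sigma_1\sigma_3]=2\sigma_3$, the vector $P^{-1}\psi$ solves a system with coefficient matrices
\begin{equation}\label{gauge}
U_0+O(\re^{-x/2}/|p|),\qquad V_0+O(\re^{-x/2}/|p|),
\end{equation}
uniformly for $x\geq x_0>0$. Its Volterra equation gives (\ref{asy}). Finally, for $\Re p=0$ both $\psi(p)$ and $\sigma_3\psi(-p)$ solve (\ref{lax}). Their determinant is constant and equals its limit $-2$. This is (\ref{wr}).
\QED

\subsection{The spectral data}

Let $\Sigma_j$, $j\in\Z$, be the circle $|p|=p_{j+1/2}$. Note that $p_{-\nu}=1/p_\nu$.

\begin{prop}\label{cont}
The function $m$ extends meromorphically to $\C\setminus\{0\}$, with at most simple poles at the points $-p_n$, $n\in\Z$. Uniformly on $\Sigma_j$,
\begin{equation}\label{circ}
m\to\re^{\pm iq\sigma_3/4}\one\qquad\mbox{as } j\to\pm\infty .
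\end{equation}
There are real constants $c_n=-c_{-n}$ such that
\begin{equation}\label{res}
\Res_{p=-p_n}m=-2p_nc_nE_n\,\sigma_3m(p_n),
\end{equation}
and $\sum_n|c_n|\re^{-\ka_nx}<\infty$ for every $x>0$.
\end{prop}

\Proof Fix $(x,y)$, and let $M(p)$ be the transfer matrix of the $y$ equation from $y$ to $y+2L$. It is analytic in $\C\setminus\{0\}$ and has determinant $1$. For $\Re p\leq0$, periodicity shows that $\sigma_3m(-p)$ is an eigenvector of $M(p)$ with eigenvalue $\re^{-iLs}$. When $\sin Ls\neq0$, the matrix
$$
\Pi(p)=\frac{M(p)-\re^{-iLs}I}{2i\sin Ls}
$$
is therefore the projection onto the other eigenspace along $\sigma_3m(-p)$. Define
\begin{equation}\label{ext}
m(p)=\Pi(p)u,\qquad\mbox{where}\quad\det\big(u,\sigma_3m(-p)\big)=-2,\quad \Re p\leq0.
\end{equation}
The result does not depend on the choice of $u$, and $u$ can locally be chosen analytic. On the imaginary axis $\sin Ls\neq0$, and by (\ref{wr}) we may take for $u$ the original $m(p)$. So the two definitions agree there, and Morera's theorem gives the continuation. The zeros of $\sin Ls$ in $\Re p<0$ are the points $-p_n$, and they are simple. Equations (\ref{lax}), (\ref{wr}) and the conjugation symmetry persist under continuation.

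By (\ref{gauge}) and Gronwall's inequality,
$$
M=P\Big(\re^{iLs\sigma_1}+O\big(|p|^{-1}\re^{L|\Im s|}\big)\Big)P^{-1},\qquad p\to\infty.
$$
On $\Sigma_j$ with $j$ large we have $k_{j+1/2}\leq|s|\leq\ka_{j+1/2}$. Thus $s$ stays away from $\frac\pi L\Z$, and $|\sin Ls|\geq c\,\re^{L|\Im s|}$ with $c>0$. It follows that $\Pi=\frac12P(I+\sigma_1)P^{-1}+O(1/p)$. By (\ref{asy}) we may take $u=\re^{iq\sigma_3/4}\one+O(1/p)$. This proves (\ref{circ}) for $j\to+\infty$, and conjugation gives the other limit.

By (\ref{wr}), the residue of $\psi$ at $-p_n$ is parallel to $\sigma_3\psi(p_n)$. Both solve (\ref{lax}) with $p=-p_n$, so the ratio is independent of $(x,y)$. Calling it $-2p_nc_n$ gives (\ref{res}).

On $y=0$ we have $U=\frac14q_y\sigma_3-\frac\ka2\sigma_1$. Hence $\psi(x,0,p)=\phi(x,\ka)$ depends only on $\ka$, and is real for real $\ka$. Such a function cannot have a simple pole at $p=-1$, so $c_0=0$. For $n\neq0$ we have $d\ka/dp=k_n/p_n$ at $p=-p_n$, and therefore
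\begin{equation}\label{resk}
\Res_{\ka=-\ka_n}\phi=-2k_nc_n\,\sigma_3\phi(x,\ka_n).
\end{equation}
This shows that $c_n$ is real and odd in $n$.

Finally, integrating $m(p)/p$ over $\Sigma_n$ and $\Sigma_{n-1}$ shows that $c_nE_nm(p_n)$ is bounded in $n$. Since $|m(p_n)|\to\sqrt2$ as $n\to\pm\infty$, the sequence $c_n\re^{-\ka_nx}$ is bounded. This holds for every $x>0$, which gives the summability.
\QED

We call the $c_n$ the {\em spectral data} of $q$.

\subsection{The Riemann-Hilbert problem}

The first row of the matrix $(m(p),\sigma_3m(-p))$ already determines $q$. After normalization it leads to the following problem for a scalar function $\mu(p)$.
\begin{itemize}
\item[*] $\mu$ is meromorphic in $\C\setminus\{0\}$, with at most simple poles at the points $-p_n$.
\item[*] $\Res_{p=-p_n}\mu=-2p_nc_nE_n\,\mu(p_n)$ for all $n\in\Z$.
\item[*] $\mu$ is bounded on $\bigcup_j\Sigma_j$, and $\mu\to1$ uniformly on $\Sigma_j$ as $j\to+\infty$.
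\end{itemize}

\begin{thm}\label{rep}
Let $q$ be a bounded solution of (\ref{esg}) vanishing on sides (1) and (3), with spectral data $c_n$. For every $x>0$ and every $y$, this RH problem has exactly one solution, and $\mu\to\re^{-iq/2}$ on $\Sigma_j$ as $j\to-\infty$. The series $\tau$ in (\ref{tau}) converges absolutely and does not vanish. Moreover $q=4\arg\tau$, where the argument is continuous and tends to $0$ as $x\to\infty$.
\end{thm}

\Proof By proposition \ref{cont}, $\mu=\re^{-iq/4}m_1$ is a solution with the stated limit.

To prove uniqueness, let $\nu$ satisfy the same conditions with the limit $0$ in place of $1$. Put
$$
X_1=\nu(p)m_1(-p)-\nu(-p)m_1(p),\qquad X_2=\nu(p)m_2(-p)+\nu(-p)m_2(p).
$$
By (\ref{res}) their residues at $\pm p_n$ cancel. They are bounded on the circles, hence in $\C\setminus\{0\}$, and tend to zero on the large circles. By Liouville's theorem they vanish. Then (\ref{wr}) gives $2\nu=m_2X_1+m_1X_2=0$.

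Next apply the residue theorem to $\mu(p')/(p'-p)$ and to $\mu(p')/p'$ between $\Sigma_{-j-1}$ and $\Sigma_j$, and let $j\to\infty$. We obtain
\begin{equation}\label{ML}
\mu(p)=1-\sum_n\frac{2p_nc_nE_n}{p+p_n}\,\mu(p_n),\qquad
\re^{-iq/2}=1-2\sum_nc_nE_n\,\mu(p_n).
\end{equation}
Define infinite matrices by
$$
K_{jn}=\frac{2p_nc_nE_n}{p_j+p_n},\qquad K'_{jn}=\frac{2p_jc_nE_n}{p_j+p_n}.
$$
After conjugation by ${\rm diag}(\re^{-\ka_nx/2})$ their entries are absolutely summable. They then define trace class operators on $\ell^2(\Z)$, and determinants are understood in this sense. The two matrices have the same principal minors. Fredholm's expansion and Cauchy's determinant formula give $\det(I+K)=\tau$. Since $c_{-n}=-c_n$, $E_{-n}=\bar E_n$ and $p_{-n}=1/p_n$, they also give $\det(I-K')=\bar\tau$. The series is dominated by $\prod_n(1+|c_nE_n|)$.

Suppose that $\tau=0$. Then $u=-Ku$ for some $u\neq0$ with $(\re^{-\ka_nx/2}u_n)\in\ell^2$, and this equation shows that $u$ is bounded. The function
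$$
\nu(p)=-\sum_n\frac{2p_nc_nE_n}{p+p_n}\,u_n
$$
satisfies $\nu(p_n)=u_n$, and hence the residue conditions. On all the circles $|p_n/(p+p_n)|\leq C(1+|n|)$. So $\nu$ is bounded there and, by dominated convergence, tends to zero as $j\to+\infty$. Thus $\nu=0$, a contradiction.

By (\ref{ML}), the vector $(\mu(p_n))$ is $(I+K)^{-1}$ applied to the vector of ones. The matrix $K+K'$ has entries $2c_nE_n$ and rank at most one. The formula for a rank one perturbation of a determinant now gives
$$
\re^{-iq/2}=\frac{\det\big(I+K-(K+K')\big)}{\det(I+K)}=\frac{\bar\tau}{\tau}.
$$
Since $q\to0$ and $\tau\to1$ as $x\to\infty$, it follows that $q=4\arg\tau$.
\QED

In particular, uniformly in $y$,
\begin{equation}\label{far}
q=8c_1\re^{-\ka_1x}\sin k_1y+o(\re^{-\ka_1x}),\qquad x\to\infty .
\end{equation}

\section{The linearizable boundary conditions}

We now compute the spectral data for the conditions (\ref{lbc}). With $s^2=\ka^2-1$, put
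$$
f(\ka)=\frac\ka s\tan\frac{Ls}2,\qquad t=\tan\frac d2,\qquad G=tf,\qquad\delta=\frac d\pi .
$$
This is the function $G$ of \cite{FP}, written in the variable $\ka$.

\subsection{Factorization of $1+G$}

The partial fraction expansion of the tangent gives
\begin{equation}\label{pf}
f(\ka)=\frac2L\sum_{n\in\cO}\Big(\frac1{\ka_n-\ka}-\frac1{\ka_n+\ka}\Big).
\end{equation}
Hence $f$ is odd, is real only on the real axis, and has positive derivative there away from its simple poles. The continuous branch $\vartheta$ of $\arctan f$ with $\vartheta(0)=0$ is thus an odd, real analytic diffeomorphism of $\R$. We define
$$
\zeta(\nu)=\vartheta^{-1}(\pi\nu/2),\qquad\nu\in\R .
$$
The positive zeros and poles of $f$ show that $\zeta(n)=\ka_n$ for $n=1,2,\dots$. For large $\ka$,
$$
\vartheta(\ka)=\frac{Ls}2+\arctan\frac{(\ka-s)\sin Ls}{\ka+s-(\ka-s)\cos Ls}.
$$
This expression is analytic and equals $L\ka/2+O(1/\ka)$ for $\Re\ka$ large and $|\Im\ka|<1$. Therefore $\zeta$ extends analytically to a half strip $\Re\nu>\nu_0$, $|\Im\nu|<\epsilon_0$, where
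\begin{equation}\label{zas}
\zeta(\nu)=\pi\nu/L+O(1/\nu).
\end{equation}
For $\delta\notin\Z$ set
\begin{equation}\label{AB0}
A_0(\ka)=\prod_{j\in\cO}\frac{1+\ka/\zeta(j-\delta)}{1+\ka/\ka_j},\qquad
B_0(\ka)=\prod_{j\in\cO}\frac{1+\ka/\zeta(j+\delta)}{1+\ka/\ka_j}.
\end{equation}
The function (\ref{hprod}) is $A_0B_0$.

\begin{lem}\label{fact}
Let $\delta\notin\Z$. The products (\ref{AB0}) define meromorphic functions, and $\log|A_0|$ and $\log|B_0|$ are $O(\log|\ka|)$ as $\ka\to\infty$ in $|\arg\ka|\leq\frac{3\pi}4$. Moreover,
\begin{equation}\label{WH0}
1+G(\ka)=A_0(\ka)B_0(-\ka).
\end{equation}
\end{lem}

\Proof With $\zeta=\zeta(j\pm\delta)$, the $j$th factor is
$$
1+\frac{\ka(\ka_j-\zeta)}{\zeta(\ka+\ka_j)},
$$
and $\ka_j-\zeta$ is bounded by (\ref{zas}). This gives convergence. For large $\ka$ in the sector, the factor and its reciprocal are both $1+O\big(|\ka|/(j(|\ka|+j))\big)$. Summing over $j$ gives the logarithmic bound.

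The functions $\cos\frac{Ls}2$ and $(1+G)\cos\frac{Ls}2$ are entire in $\ka$, of exponential type, real on $\R$ and equal at $\ka=0$. The zeros of the first are $\pm\ka_j$, $j\in\cO$. The zeros of the second are the solutions of $f=-\cot\frac d2$, namely $\zeta(j+\delta)$ and $-\zeta(j-\delta)$, $j\in\cO$. All are simple. Hadamard's theorem gives $1+G(\ka)=\re^{a\ka}A_0(\ka)B_0(-\ka)$ with $a$ real. On the ray $\arg\ka=\frac\pi4$ we have $1+G\to1+it$, so the logarithmic bound forces $a=0$.
\QED

\subsection{The spectral functions at the corners}

The maximum principle for bounded functions holds in $\cS$ with the two corners disregarded. Let
$$
H=\frac2\pi\arctan\frac{\sin k_1y}{\sinh k_1x},\qquad Y=\frac{y(L-y)}2 .
$$
Then $H$ is the bounded harmonic function equal to $1$ on side (2) and to $0$ on the other sides. If $F$ is bounded, the bounded solution of $\Delta u=F$ with zero boundary values satisfies
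\begin{equation}\label{Y}
|u|\leq\|F\|_\infty Y .
\end{equation}
By odd reflection in the three sides and interior estimates, $u$ is $C^1$ in the closure of $\cS$, with bounded gradient. Thus every bounded solution of (\ref{esg})-(\ref{lbc}) can be written as
\begin{equation}\label{dec}
q=dH+u,\qquad|u|\leq Y,\qquad\nabla u\mbox{ bounded}.
\end{equation}

For the rest of this section we assume that
\begin{equation}\label{hyp}
0<d<\pi,\qquad q\mbox{ is a bounded solution},\qquad q(x,L-y)=q(x,y).
\end{equation}
Put $l=d/(2\pi)<\frac12$ and $z=x+iy$. By (\ref{dec}), $q-4l\arg z$ has bounded gradient near $z=0$. The diagonal part of the form $U\,dx+V\,dy$ is then $l\sigma_3\,d\log|z|$ plus a bounded form. So $|z|^{-l\sigma_3}\psi$ solves a system whose coefficients are $O(|z|^{-2l})$. They are integrable along rays, and their integrals over small arcs tend to zero. Hence
\begin{equation}\label{AB}
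\begin{pmatrix}A(\ka)\\B(\ka)\end{pmatrix}=\lim_{z\to0}|z|^{-l\sigma_3}\psi=\lim_{x\to0}x^{-l\sigma_3}\phi(x,\ka)
\end{equation}
exists, whatever the direction of approach in the closed semistrip.

The vector $(A,B)^T$ is obtained from $\phi(1,\ka)$ by a transfer matrix which is entire in $\ka$. Therefore $A$ and $B$ are meromorphic in $\C$ and analytic for $\Re\ka\geq0$. From (\ref{wr}) and (\ref{resk}),
\begin{equation}\label{ABrel}
A(\ka)B(-\ka)+A(-\ka)B(\ka)=2,\qquad \Res_{\ka=-\ka_n}B=2k_nc_nB(\ka_n).
\end{equation}

\begin{rem}{\em
In the notation of \cite{FP}, the components of $\phi$ are $(A_3\pm B_3)\re^{-\ka x/2}$. The singular powers in (\ref{AB}) cancel in their product, so $AB=\lim_{x\to0}(A_3^2-B_3^2)$. This is the combination called $h$ in \cite{FP}. We do not use the regularized RH problem of \cite{FLP}, or its normalizations.}
\end{rem}

\begin{lem}\label{growth}
For $\Re\ka\geq0$ we have $|AB|\geq1$. In this half plane $\log|A|$ and $\log|B|$ are $o(|\ka|)$, uniformly as $\ka\to\infty$.
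\end{lem}

\Proof The $x$ equation on side (3) gives
$$
\partial_x\Re(\phi_1\bar\phi_2)=-\tfrac12\Re\ka\,\big(|\phi_1|^2+|\phi_2|^2\big)\leq-\Re\ka\,\Re(\phi_1\bar\phi_2).
$$
Thus $\re^{x\Re\ka}\Re(\phi_1\bar\phi_2)$ is nonincreasing, with limit $1$ at infinity. Letting $x\to0$ gives $\Re(A\bar B)\geq1$.

Fix $0<\epsilon<1$. On side (3) the matrix $U-U_0$ does not depend on $\ka$, so (\ref{volt}) gives $|\phi(\epsilon,\ka)|\leq C_\epsilon$. Gronwall's inequality for $x^{-l\sigma_3}\phi$ on $(0,\epsilon)$ yields
$$
|A|+|B|\leq C_\epsilon'\exp\big(C|\ka|\epsilon^{1-2l}\big),
$$
with $C$ independent of $\epsilon$. Since $\epsilon$ is arbitrary, this is the required upper bound. The lower bound follows from $|AB|\geq1$.
\QED

\subsection{The global relation and the function $h$}

\begin{prop}\label{glob}
Under the assumptions (\ref{hyp}),
\begin{equation}\label{WH}
A(\ka)B(-\ka)=1+G(\ka),\qquad\Re\ka=0 .
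\end{equation}
\end{prop}

\Proof Let $\Re p\geq0$. By the symmetry of $q$ we have $U(x,L)=\sigma_1U(x,0)\sigma_1$, so $\psi(x,L)=\re^{iLs/2}\sigma_1\psi(x,0)$. The argument leading to (\ref{AB}), applied at the upper corner, therefore gives
\begin{equation}\label{top}
\lim_{z\to iL}|z-iL|^{l\sigma_3}\psi=\re^{iLs/2}(B,A)^T .
\end{equation}

The coefficients of (\ref{lax}) are continuous up to side (2), so $\psi$ solves the $y$ equation on that side. There the entries $V_{12}=b_+$ and $V_{21}=b_-$ are constant:
$$
b_\pm=\frac i2\,s\cos\frac d2\mp\frac\ka2\sin\frac d2,\qquad b_+b_-=\frac14\Big(\cos^2\frac d2-\ka^2\Big).
$$
Define $\rho(y)>0$ by $\rho'/\rho=-q_x(0,y)/4$ and $\rho\sim y^l$ as $y\to0$. Then $\rho\sim\rho_0(L-y)^{-l}$ as $y\to L$, for some $\rho_0>0$. The vector $N=\rho^{-\sigma_3}\psi(0,y)$ satisfies
$$
N_1'=b_+\rho^{-2}N_2,\qquad N_2'=b_-\rho^2N_1,\qquad N(0)=(A,B)^T,
$$
and $\rho^{\pm2}$ are integrable. In the Picard series for $N_1(L)$ the factors $b_+$ and $b_-$ alternate. Together with (\ref{top}) this gives the global relation
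\begin{equation}\label{gr}
\re^{iLs/2}B=\alpha(\ka^2)A+b_+\beta(\ka^2)B,
\end{equation}
where $\alpha$ and $\beta$ are entire functions.

The map $p\mapsto1/p$ fixes $\ka$, $A$ and $B$, and changes the sign of $s$. The part of (\ref{gr}) which is odd in $s$ gives $\beta=2\sin\frac{Ls}2/(s\cos\frac d2)$. The even part then becomes
$$
\alpha(\ka^2)A(\ka)=\cos\frac{Ls}2\,\big(1+G(\ka)\big)B(\ka).
$$
For $\Re\ka=0$ the cosine does not vanish, and this equation holds at both $\ka$ and $-\ka$. Eliminating $\alpha$, we find
$$
(1-G(\ka))\,A(\ka)B(-\ka)=(1+G(\ka))\,A(-\ka)B(\ka).
$$
Combining this with the first equation in (\ref{ABrel}) proves (\ref{WH}).
\QED

\begin{prop}\label{small}
Under the assumptions (\ref{hyp}), $AB$ equals the product (\ref{hprod}). The spectral data vanish for even $n$. For $n\in\cO$, writing $\zeta_j=\zeta(j+d/\pi)$,
\begin{equation}\label{cn}
c_n=\frac{\ka_n}{k_n}\,\frac{\zeta_n-\ka_n}{\zeta_n+\ka_n}\prod_{j\in\cO\setminus\{n\}}\frac{(\zeta_j-\ka_n)(\ka_j+\ka_n)}{(\zeta_j+\ka_n)(\ka_j-\ka_n)} .
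\end{equation}
\end{prop}

\Proof Since $0<\delta<1$, the functions $A_0$ and $B_0$ have no zeros or poles in $\Re\ka\geq0$. Define $g=A(\ka)/A_0(\ka)$ for $\Re\ka\geq0$, and $g=B_0(-\ka)/B(-\ka)$ for $\Re\ka\leq0$. By (\ref{WH0}) and (\ref{WH}) the definitions agree on the imaginary axis. By lemmas \ref{fact} and \ref{growth}, $g$ is entire, has no zeros, and satisfies $\log|g|=o(|\ka|)$. So $g$ is constant, and $A=gA_0$, $B=B_0/g$. Now (\ref{ABrel}) gives
\begin{equation}\label{cnB}
c_n=\frac1{2k_nB_0(\ka_n)}\Res_{\ka=-\ka_n}B_0,\qquad n\geq1.
\end{equation}
This is zero for even $n$ and equals (\ref{cn}) for odd $n$.
\QED

\begin{rem}\label{anal}{\em
The right hand side of (\ref{cn}) is real analytic in $d$ on $(-\pi,\infty)$. Indeed, there $\zeta_j>0$, so no denominator vanishes. The $j$th factor is
$$
1+\frac{2\ka_n(\zeta_j-\ka_j)}{(\zeta_j+\ka_n)(\ka_j-\ka_n)} .
$$
By (\ref{zas}) this is $1+O(j^{-2})$, uniformly in a complex neighbourhood of any such $d$.}
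\end{rem}

\section{Spectral theory for arbitrary $d$}

For $d\geq\pi$ the coefficients $O(|z|^{-2l})$ at the corner are no longer integrable, and the argument of section 3 fails. Formula (\ref{cn}) nevertheless remains true.

\begin{thm}\label{main}
Let $L>0$ and $d\in\R$.
\begin{itemize}
\item[(i)] Problem (\ref{esg})-(\ref{lbc}) has exactly one bounded solution $q_d$. At each point of $\cS$ it is real analytic, odd and strictly increasing in $d$.
\item[(ii)] The spectral data of $q_d$ are odd in $n$ and in $d$, and vanish for even $n$. For $n\in\cO$ and $d\geq0$ they are given by (\ref{cn}).
\item[(iii)] With these data the RH problem of section 2.3 is uniquely solvable at every point of $\cS$. The determinant $\tau$ in (\ref{tau}) does not vanish in $\cS$, and $q_d=4\arg\tau$.
\item[(iv)] For $d\notin\pi\Z$ the data are also given by (\ref{cnh})-(\ref{hprod}). For $0<|d|<\pi$ and $\Re\ka>0$,
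\begin{equation}\label{hint}
\log h(\ka)=\frac\ka\pi\int_0^\infty\log\left(1+\frac{t^2\xi^2}{1+\xi^2}\tanh^2\frac{L\sqrt{1+\xi^2}}2\right)\frac{d\xi}{\ka^2+\xi^2}.
\end{equation}
\end{itemize}
\end{thm}

\Proof Let $X$ be the Banach lattice of functions $u$ with $\re^{x/4}u\in L^\infty(\cS)$. Let $\Gamma=(1-\Delta)^{-1}$ with zero Dirichlet conditions. It has a positive symmetric kernel, and by comparison
\begin{equation}\label{Gam}
\Gamma\re^{-ax}\leq\frac{\re^{-ax}}{1-a^2},\qquad0\leq a<1.
\end{equation}
Reflection and interior estimates show that $\nabla\Gamma$ is also bounded on $X$. Let $H_1$ be the bounded solution of $\Delta H_1=H_1$ with the same boundary values as $H$. Then
$$
\re^{-\ka_1x}\sin k_1y\leq H_1\leq\re^{-x}.
$$
By lemma \ref{decay}, the bounded solutions of (\ref{esg})-(\ref{lbc}) are exactly the solutions in $X$ of
\begin{equation}\label{fix}
q=dH_1+\Gamma(q-\sin q).
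\end{equation}
The right hand side is analytic in $(q,d)\in X\times\R$. Its derivative in $q$ is the positive operator $T_q=\Gamma W$, where $W$ denotes multiplication by $1-\cos q$. This operator is compact: since $W=O(\re^{-x/2})$, the image of the unit ball is equicontinuous and uniformly $O(\re^{-3x/4})$.

\medskip\noindent{\em Step 1: a branch of solutions.}
Since $T_0=0$, the implicit function theorem gives an analytic branch $d\mapsto q_d\in X$ through $q_0=0$. Let $[0,d_*)$ be the largest interval on which it continues analytically with the spectral radius of $T_{q_d}$ less than $1$. Local uniqueness at $d=0$ shows that the branch is odd in $d$ and symmetric about $y=L/2$. The symmetry persists by analyticity. With $W_d=1-\cos q_d$, the derivative $\eta_d=\partial_dq_d$ satisfies
\begin{equation}\label{eta}
\eta_d=H_1+\Gamma(W_d\eta_d).
\end{equation}
The Neumann series gives $\eta_d\geq H_1>0$.

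\medskip\noindent{\em Step 2: the spectral data along the branch.}
By (\ref{fix}), the restrictions of $q_d$ and $\nabla q_d$ to $x\geq1$ are analytic in $d$ in the norm $\sup\re^{x/4}|\cdot|$. Hence, at the point $(x,y)=(1,0)$, the nonzero vector $m(p_n)$ and the matrix $M(-p_n)$ are analytic in $d$. By (\ref{ext}), the residue of $m$ at $-p_n$ is a fixed multiple of $(M(-p_n)-(-1)^nI)u$, where $u$ can locally be chosen analytic in $d$. So (\ref{res}) shows that each $c_n(d)$ is analytic on $[0,d_*)$.

Proposition \ref{small} applies for small $d>0$. By remark \ref{anal}, its formulas for $c_n$ hold on all of $[0,d_*)$.

\medskip\noindent{\em Step 3: $d_*=\infty$.}
We first bound $\eta_d$ by the explicit quantity $c_1'(d)$. For $0\leq d<d'<d_*$ put
$$
v(x)=\int_0^L(q_{d'}-q_d)\sin k_1y\,dy .
$$
Since $q_{d'}\geq q_d$, we have $\sin q_{d'}-\sin q_d\leq q_{d'}-q_d$. Equation (\ref{esg}) then gives $v''\leq\ka_1^2v$. Thus $\re^{-\ka_1x}(v'+\ka_1v)$ is nonincreasing. It tends to zero, so it is nonnegative, and $\re^{\ka_1x}v$ is nondecreasing. By (\ref{far}) the limit of $\re^{\ka_1x}v$ is $4L(c_1(d')-c_1(d))$. Dividing by $d'-d$, letting $d'\to d$ and integrating in $x$, we obtain
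\begin{equation}\label{key}
\int_\cS\eta_d\sin k_1y\,dx\,dy\leq\frac{4L}{\ka_1}\,c_1'(d).
\end{equation}

Suppose that $d_*<\infty$. By step 2 and remark \ref{anal}, the right hand side of (\ref{key}) stays bounded as $d\to d_*$. The functions $q_d\geq0$ increase with $d$, and by (\ref{dec}) they are uniformly bounded. Their limit $q_*$ satisfies (\ref{fix}) with $d=d_*$, so it is a bounded solution and is $O(\re^{-x/2})$. The functions $\Gamma(q_d-\sin q_d)$ are equicontinuous and uniformly $O(\re^{-x/2})$. Hence $q_d\to q_*$ in $X$.

Let $r$ be the spectral radius of $T_{q_*}$, and let $W_*=1-\cos q_*$. If $r<1$, the implicit function theorem extends the branch beyond $d_*$, contrary to the definition of $d_*$. So $r\geq1$. The Krein-Rutman theorem \cite{KR} states that the spectral radius of a compact positive operator on a Banach lattice, if positive, is an eigenvalue with a nonnegative eigenvector. Thus $\Gamma(W_*\chi)=r\chi$ for some $\chi\geq0$, $\chi\neq0$. Since $\Delta\chi$ is bounded, (\ref{Y}) gives $\chi\leq C\sin k_1y$.

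Multiply (\ref{eta}) by $W_*\chi$, integrate, and use the symmetry of $\Gamma$:
$$
\int_\cS\eta_dW_*\chi=\int_\cS H_1W_*\chi+r\int_\cS\eta_dW_d\chi .
$$
As $r\geq1$, it follows that
$$
0<\int_\cS H_1W_*\chi\leq\int_\cS(W_*-W_d)\eta_d\chi\leq C\|W_*-W_d\|_\infty\int_\cS\eta_d\sin k_1y .
$$
By (\ref{key}) the last expression tends to zero as $d\to d_*$, which is a contradiction. So $d_*=\infty$. Setting $q_{-d}=-q_d$, we obtain an analytic, strictly increasing family of solutions for all real $d$.

\medskip\noindent{\em Step 4: uniqueness.}
Let $q$ be any bounded solution, with boundary value $d_0$. As in (\ref{dec}), write $q=d_0H+u$ and $q_d=dH+u_d$. Choose $R$ such that $|q|\leq1$ and $|q_{d_0}|\leq1$ for $x\geq R$.

If $d\geq d_0$ and $q_d\geq q$ for $x\leq R$, then $q_d\geq q$ everywhere. Indeed, on the set where $x>R$ and $q_d<q$, we have $-1\leq q_{d_0}\leq q_d<q\leq1$. There $q_d-q$ is superharmonic. It vanishes on the boundary of the set and at infinity, so the set is empty.

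For $x\leq R$ both $H$ and $H_1$ are bounded below by a positive multiple of $Y$. Since $q_d-q\geq(d-d_0)H-2Y$, we have $q_d\geq q$ for large $d$. Let $d_1$ be the least $d\geq d_0$ with this property, and suppose that $d_1>d_0$. The function $q-\sin q$ is increasing in $q$, so (\ref{fix}) gives
$$
q_{d_1}-q\geq(d_1-d_0)H_1\geq cY,\qquad x\leq R,
$$
with $c>0$. For $d=d_0+\gamma(d_1-d_0)$ with $0<\gamma<1$,
$$
q_d-q=\gamma(q_{d_1}-q)+(u_d-u_{d_1})+(1-\gamma)(u_{d_1}-u).
$$
By (\ref{Y}), the last two terms together are at most $\big(\|q_d-q_{d_1}\|_\infty+2(1-\gamma)\big)Y$ in modulus. For $\gamma$ close to $1$ we get $q_d\geq q$ for $x\leq R$, hence everywhere. This contradicts the choice of $d_1$. Thus $q\leq q_{d_0}$. The same argument for $-q$ gives $q\geq q_{d_0}$, and (i) is proved.

\medskip\noindent{\em Step 5: the formulas.}
Replacing $q$ by $-q$ replaces $m$ by $\sigma_1m$, and hence $c_n$ by $-c_n$. With steps 2 and 3 this proves (ii). Part (iii) is theorem \ref{rep}.

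For (iv) we may take $d>0$, since $h$ is even in $d$. Let $\delta\notin\Z$ and $n\in\cO$, so that $A_0(\ka_n)\neq0$. By (\ref{pf}) the residue of $f$ at $\ka_n$ is $-2/L$. Then (\ref{WH0}) gives
$$
\Res_{\ka=-\ka_n}B_0=\frac{2t}{LA_0(\ka_n)} .
$$
The right hand sides of (\ref{cn}) and (\ref{cnB}) are equal, so (\ref{cnh}) follows.

For $0<d<\pi$, the function $\log|h|$ is harmonic in $\Re\ka>0$, continuous up to the boundary, and $O(\log|\ka|)$. It is therefore the Poisson integral of its boundary values. By (\ref{WH0}) these are given by $|h(i\xi)|^2=1-G(i\xi)^2$. This proves (\ref{hint}) for $\ka>0$, where $h>0$, and then for $\Re\ka>0$ by analyticity.
\QED

\begin{rem}{\em
The integral (\ref{hint}) is the Cauchy integral proposed in \cite{FP}, read as a principal value at infinity. It represents $h$ only for $|d|<\pi$. For $d>\pi$, $d\notin\pi\Z$, the product (\ref{hprod}) vanishes at the positive points $\zeta(\delta-j)$, with $j\in\cO$ and $j<\delta$. These zeros distinguish values of $d$ having the same $\tan(d/2)$.}
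\end{rem}

\begin{rem}{\em
Let $d=2\pi N$ with $N$ a positive integer. Then $\zeta_j=\ka_{j+2N}$ and (\ref{cn}) telescopes. We find $c_n=0$ for $n>2N$, and
$$
c_n=\frac{\ka_n}{k_n}\prod_{\substack{j\in\cO,\ j<2N\\ j\neq n}}\frac{\ka_j+\ka_n}{\ka_j-\ka_n},\qquad n=1,3,\dots,2N-1.
$$
Thus $\tau$ is a determinant of order $2N$. For $N=1$,
$$
q=4\arctan\frac{\ka_1\sin k_1y}{k_1\sinh\ka_1x},
$$
which visibly satisfies (\ref{lbc}) with $d=2\pi$.}
\end{rem}

\begin{rem}{\em
The identity $\nabla q=4\Im(\nabla\tau/\tau)$ gives the unknown Neumann values. It applies directly on sides (1) and (3), and as a limit $x\to0$ on side (2). Equations (\ref{far}) and (\ref{cn}) give the exact amplitude of the solution at infinity.}
\end{rem}

\section{Conclusions}

Problem (\ref{esg})-(\ref{lbc}) has a unique bounded solution for every width and every real boundary value. The solution is given by (\ref{tau}) with the constants (\ref{cn}), and no unknown spectral function remains. The explicit formula also enters the proof of uniqueness: the smoothness of $c_1$ in $d$ prevents the branch of solutions from turning back, and the resulting increasing family excludes all other solutions.

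For general data on side (2), theorem \ref{rep} still gives a uniquely solvable RH problem and a determinant formula, but we do not compute the $c_n$ in that case. Nonzero constants on the infinite sides are not treated here.

\end{document}
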